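# Exact current and universal loss for dark state transport between Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent experiment showed that a local dark state preserves the fast current between two unitary Fermi superfluids, and found an unexplained asymmetry in the two-photon detuning. We solve the corresponding ballistic junction, with mean-field reservoirs, exactly for any bias, temperature and loss. Loss of one spin with survival probability $p$ gives the gap-independent low-bias conductance $(2/h)(1+p)/(1-p)$. Together with a light shift missed in the original analysis, the solution yields an asymmetry that has the observed sign, is amplified by superfluidity and weakens on heating. Beyond mean field, we show that a weak $\Lambda$ coupling acts as a complex change of the inverse scattering length. Tan's contact then fixes an intrinsic loss of the dark state, and a second asymmetry whose sign we prove for all control strengths.

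*Introduction.*—Dark states protect atoms from light scattering by interference [1]. Talebi *et al.* [2] created one for a single spin of a unitary Fermi gas, inside a channel between two superfluids. On two-photon resonance, the non-Ohmic current characteristic of this junction [3] survived. Away from resonance, transport was faster for positive than for negative control detuning. This asymmetry was not seen without interactions and faded at high temperature. The authors considered a dispersive potential amplified by the superfluid, but estimated it to be negligible. They also suggested an analogy with radio-frequency (rf) pairing spectra, and left open how the dark state affects pairing.

Existing theory covers parts of this problem. The dc current through lossy superfluid contacts has been computed numerically [4,5], and recent work treats Josephson currents under loss [6] and entropy transport [7]. The $\Lambda$ spectrum of an interacting gas is a known convolution with the spectral function [8,9], and Ref. [8] found residual absorption from pairing in mean-field and pseudogap theory. Scattering lengths of Rabi-dressed fermions are known for two stable levels [10].

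Here we obtain the current in closed form and derive the asymmetry from it. We then determine the effect of resonant interactions on the dark state without a mean-field approximation. To our knowledge, the current formulas (4)–(8) and the relations (13)–(17) are new. Derivations are given in the Supplemental material.

*Light shift of the $\Lambda$ system.*—We set $\hbar=k_B=1$ and follow the conventions of Ref. [2]. In the basis $\lvert\downarrow\rangle,\lvert\mathrm{aux}\rangle,\lvert e\rangle$,

$$
H_\Lambda=\begin{pmatrix}0&0&-\Omega_p/2\\0&\delta&-\Omega_c/2\\-\Omega_p/2&-\Omega_c/2&\Delta_p-i\Gamma/2\end{pmatrix},\qquad \delta=\Delta_p-\Delta_c .\tag{1}
$$

An atom that decays from $\lvert e\rangle$ is lost. Only $\lvert\downarrow\rangle$ and $\lvert\uparrow\rangle$ interact. We neglect technical dephasing, photoassociation, and recoil shifts against $\Gamma$. Unless stated otherwise $\Delta_p=0$, so $\delta=-\Delta_c$. Estimates use the experimental values $(\Omega_p,\Omega_c,\Gamma)=2\pi\times(0.098,\,2.42,\,5.87)$ MHz.

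A slow atom moves in the complex potential given by the eigenvalue $\Sigma$ of $H_\Lambda$ connected to $\lvert\downarrow\rangle$. For a weak probe it has the standard form [1]

$$
\Sigma\equiv U-\frac{i\gamma}{2}=\frac{\gamma_0}{2}\frac{\delta}{w+i\delta},\qquad \gamma_0=\frac{\Omega_p^2}{\Gamma},\quad w=\frac{\Omega_c^2}{2\Gamma}.\tag{2}
$$

To all orders in $\Omega_p$, the loss rate $\gamma$ is even in $\delta$, the potential $U$ is odd, and

$$
U=\frac{\delta\,\rho_{\rm aux}}{1-2\rho_e},\tag{3}
$$

where $\rho_{\rm aux}$ and $\rho_e$ are the populations of the eigenvector.

Reference [2] identified the light shift with the mean atom-light coupling energy. That energy equals $2\rho_eU$ and vanishes at order $\Omega_p^2$, so it misses the leading term $\delta\rho_{\rm aux}$. The potential actually reaches $|U|=\gamma_0/4\approx20$ nK at $|\delta|=w\approx2\pi\times0.5$ MHz, five times the bound of 4 nK quoted there. It is attractive for $\Delta_c>0$, which is the sign the data called for.

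*Current through the lossy channel.*—As in Refs. [3–5], we take BCS reservoirs with gap $\Delta$ and temperature $T$, at bias $V=\mu_L-\mu_R>0$. They are joined by one non-interacting mode without backscattering. An atom of spin $\sigma$ survives a passage with probability $p_\sigma$. We take $p_\sigma$ independent of energy, as appropriate when $\Delta$, $V$ and $T$ are small compared with the kinetic energy in the channel. The Andreev reflection probability is $A(\epsilon)=1$ for $|\epsilon|\le\Delta$ and $A(\epsilon)=\exp[-2\,\mathrm{arcosh}(|\epsilon|/\Delta)]$ otherwise.

We extend the Andreev ladder of Ref. [11] to include loss. The measured current $I=(\dot N_R-\dot N_L)/2$ is then exactly

$$
hI=\sum_{k\ge0}c_kJ_k .\tag{4}
$$

The loss enters only through the coefficients. With $P=p_\downarrow p_\uparrow$,

$$
c_{2j}=\frac{2+p_\downarrow+p_\uparrow}{2}P^j,\qquad c_{2j+1}=\frac{p_\downarrow+p_\uparrow+2P}{2}P^j .\tag{5}
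$$

The reservoirs enter only through $J_0=V$ and, for $k\ge1$,

$$
J_k=\int_\Delta^\infty\! d\epsilon\,[1-A(\epsilon)]\tanh\frac{\epsilon}{2T}\left[\prod_{j=1}^kA(\epsilon-jV)-\prod_{j=1}^kA(\epsilon+jV)\right].\tag{6}
$$

These integrals obey $0\le J_k\le V$ and do not increase with $T$. At $T=0$, $J_k=V$ exactly whenever $kV\le2\Delta$. For $P<1$ it follows that

$$
\tanh\frac{\Delta}{2T}\left(1-P^{\lfloor\Delta/V\rfloor}\right)\le\frac{I}{GV}\le1,\qquad G=\frac1h\,\frac{(1+p_\downarrow)(1+p_\uparrow)}{1-p_\downarrow p_\uparrow}.\tag{7}
$$

Any loss therefore makes the cold junction Ohmic at low bias, up to exponentially small corrections. The conductance does not depend on the gap and can far exceed $2/h$. For weak loss, $G\simeq4/(h\eta)$ with $\eta=-\ln P$. This accounts for two findings of Ref. [4]: an excess Ohmic current, and a calculated current sensitive only to the sum of the two loss rates.

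The crossover to non-Ohmic flow is also explicit. At $T=0$, for $V/\Delta\to0$ and $\eta\to0$ at fixed $x=\eta\Delta/V$,

$$
I\to\frac{4\Delta}{h}\,\frac{1-e^{-x}}{x}.\tag{8}
$$

The dark state thus preserves the superfluid current when $\eta\ll V/\Delta$.

For example, take $\delta=0$ and beams that share a spatial mode, so that $\tan\theta=\Omega_p/\Omega_c$ is constant. The dark component of an incoming atom passes freely and the bright one is absorbed. Projecting onto the dark state and back gives $p_\downarrow=\cos^4\theta$. With $p_\uparrow=1$ and $\Delta/V\approx20$ [4], Eq. (8) retains 97% of the current. It also shows that this geometry requires $\theta^2\ll V/\Delta$, however strong the beams are.

*Origin of the transport asymmetry.*—Away from resonance, and for smooth beams, the semiclassical survival probability is

$$
p_\downarrow=\exp\left[-2\,\mathrm{Im}\int dy\,\sqrt{2m\left(E_{\rm kin}-U+i\gamma/2\right)}\right].\tag{9}
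$$

Let $p_\pm$ and $I_\pm$ denote $p_\downarrow$ and $I$ at $\Delta_c=\pm|\Delta_c|$, at equal $p_\uparrow$. The two detunings have the same $\gamma(y)$ and opposite $U(y)$. The imaginary part of the root decreases strictly with $E_{\rm kin}-U$, so $p_+>p_-$. An attractive potential carries atoms through the beam faster, and fewer are lost.

Every $c_k$ is nondecreasing in $p_\downarrow$, and $c_0$ is strictly increasing. Hence, at every bias and temperature,

$$
h(I_+-I_-)=\frac{p_+-p_-}{2}V+\sum_{k\ge1}\left[c_k(p_+)-c_k(p_-)\right]J_k>0 .\tag{10}
$$

This is the observed sign. The first term is all that remains in a normal gas. The other terms are nonnegative, decrease on heating at fixed gap, and vanish when the gap closes.

In the Ohmic regime with $p_\uparrow=1$, the amplification is

$$
\frac{G_+}{G_-}=\frac{1+p_+}{1+p_-}\times\frac{1-p_-}{1-p_+}.\tag{11}
$$

The first factor is the entire asymmetry of the $\lvert\downarrow\rangle$ current in a normal gas. The second is the ratio of the loss probabilities, and appears because the superfluid current is limited by loss. For a 3 μm beam, $E_{\rm kin}=0.4$ μK and $|\Delta_c|=w$, the asymmetry is about 5% in the superfluid and below 1% in the normal gas.

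*Dark state in the interacting gas.*—We now let the illuminated atoms interact, with scattering length $a$, and take uniform beams. Let $S(\omega)$ be the rf spectrum for transfer from $\lvert\downarrow\rangle$ to a non-interacting state, normalized to $N_\downarrow$. Let $M$ be the lower $2\times2$ block of $H_\Lambda$. To second order in $\Omega_p$, the complex energy shift is the convolution [8,9]

$$
\mathcal E=-\frac{\Omega_p^2}{4}\int d\omega\,S(\omega)\left[(M+\omega)^{-1}\right]_{ee},\tag{12}
$$

and the photon scattering rate is $R=-2\,\mathrm{Im}\,\mathcal E$.

In the experiment the optical scales far exceed the Fermi energy $E_F$. An expansion in moments of $S$ nevertheless fails, because $S$ has an $\omega^{-3/2}$ tail proportional to Tan's contact $C$ [12,13]. The correct expansion is

$$
\mathcal E\simeq N_\downarrow\Sigma+\frac{C\kappa}{4\pi m},\qquad \kappa=\frac{\sqrt m\,\Omega_p^2}{4}\left[M^{-3/2}\right]_{ee}.\tag{13}
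$$

The remainder is asymptotically smaller than the contact term as $M$ is scaled up. Equation (13) holds in both the normal and the superfluid phase.

Since $\partial E/\partial a^{-1}=-C/4\pi m$ [12], the light acts on the gas as the shift $a^{-1}\to a^{-1}-\kappa$. At $\Delta_p=0$,

$$
\kappa=\frac{\sqrt m\,\Omega_p^2}{4}e^{-i\pi/4}q,\qquad q=\frac{\Omega_c^2/4+\delta^2-i\delta s}{s^3t},\tag{14}
$$

with $s=\sqrt{\Omega_c^2/4+i\Gamma\delta/2}$ and $t=\sqrt{\Gamma/2+i\delta+2s}$. All roots are principal.

The first consequence is that the resonant state is not perfectly dark:

$$
R(\delta=0)\simeq\frac{C\,\Omega_p^2}{4\pi\sqrt m\;\Omega_c\sqrt{\Gamma+2\Omega_c}}.\tag{15}
$$

Relative to $\gamma_0N_\downarrow$, this loss is of order $\sqrt{E_F/w}$. A mere shift of the resonance by $E_F$ would give only $(E_F/w)^2$. It falls more slowly with $\Omega_c$ than the $\Omega_c^{-2}$ loss from dephasing, which it must eventually exceed.

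With $C\approx6N_\downarrow k_F$ [14] and $k_F\approx3.2\ \mu\mathrm m^{-1}$ [2], Eq. (15) gives about 5% of the rate without the control beam. The real shift of $1/k_Fa$ is only $-0.005$, so the coherent effect on pairing is small.

The second consequence is an asymmetric loss. We prove that $\mathrm{Im}\,q<0$ for all $\delta,\Omega_c,\Gamma>0$. Since $q(-\delta)=q(\delta)^*$,

$$
R(-|\Delta_c|)-R(+|\Delta_c|)\simeq-\frac{C\,\Omega_p^2}{4\pi\sqrt{2m}}\,\mathrm{Im}\,q\big|_{\delta=|\Delta_c|}>0 ,\tag{16}
$$

where the argument of $R$ is now the control detuning. For the parameters above, the loss at $\Delta_c=-w$ exceeds that at $+w$ by about 16%. The effect vanishes without interactions and, like the light shift, favors $\Delta_c>0$. Equation (16) makes the rf analogy of Ref. [2] quantitative.

At $\delta=0$, the two-body problem can be solved without assuming a weak probe. For any $\Delta_p$ and $\theta$, with $\Omega^2=\Omega_p^2+\Omega_c^2$, the scattering length between a dark atom and $\lvert\uparrow\rangle$ is

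$$
\frac1{a_D}=\frac{1}{a\cos^2\theta}-\frac{\sqrt m\,\Omega\tan^2\theta}{2\sqrt{i(\Omega+\Gamma/2)-\Delta_p}}.\tag{17}
$$

At unitarity, $\Delta_p=0$ and small $\theta$, this reduces to $a_D^{-1}=-\kappa$, an independent check of Eq. (13). The second term is never real, so no detuning removes the loss. For large negative $\Delta_p$, however, its ratio of imaginary to real part falls as $(\Omega+\Gamma/2)/2|\Delta_p|$. The interaction can then be tuned by light that neither shifts nor excites an isolated dark atom.

*Conclusion.*—We have obtained the exact current of a lossy ballistic superfluid junction and a criterion for a dark state to preserve it. The corrected light shift produces an asymmetry with the sign, the dependence on superfluidity and the temperature trend reported in Ref. [2]. Interactions add a loss floor and a second asymmetry, both fixed by the contact.

We have not fitted the data. The transport model omits interactions in the channel, and the experimental gap is not small compared with $E_{\rm kin}$, so our percentages are estimates. The contact term is a correlated pair process that Eq. (4) does not include. We therefore do not establish which mechanism dominates the measured asymmetry.

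Nor have we derived why Ref. [2] saw a symmetric decay of $N_\downarrow/N_\uparrow$. A plausible reason is that the contact term leaves the $\lvert\uparrow\rangle$ partner with an energy of order $w/2\approx12$ μK, ten times the trap depth, so that both atoms escape. Measuring the loss of $N_\uparrow$ across the resonance would test this.

## References

[1] M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. **77**, 633 (2005).

[2] M. Talebi, S. Wili, J. Mohan, P. Fabritius, M.-Z. Huang, and T. Esslinger, Phys. Rev. Lett. **133**, 223403 (2024); arXiv:2406.03104.

[3] D. Husmann *et al.*, Science **350**, 1498 (2015).

[4] M.-Z. Huang *et al.*, Phys. Rev. Lett. **130**, 200404 (2023).

[5] A.-M. Visuri *et al.*, Phys. Rev. Research **5**, 033095 (2023).

[6] R. Ogino and S. Uchino, arXiv:2505.21085.

[7] D. Bertolusso, C. J. Bolech, and T. Giamarchi, arXiv:2605.00679.

[8] L. Jiang, H. Pu, W. Zhang, and H. Y. Ling, Phys. Rev. A **80**, 033606 (2009).

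[9] H. H. Jen and D.-W. Wang, arXiv:1303.3405.

[10] O. Bleu, B. C. Mulkerin, C. R. Cabrera, J. Levinsen, and M. M. Parish, arXiv:2503.10976.

[11] T. M. Klapwijk, G. E. Blonder, and M. Tinkham, Physica B+C **109–110**, 1657 (1982); M. Octavio *et al.*, Phys. Rev. B **27**, 6739 (1983).

[12] S. Tan, Ann. Phys. **323**, 2952 and 2971 (2008).

[13] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010); E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **104**, 223004 (2010).

[14] C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019); B. Mukherjee *et al.*, *ibid.* **122**, 203402 (2019).

[15] D. Averin and A. Bardas, Phys. Rev. Lett. **75**, 1831 (1995).

# Supplemental material

## I. Potential of a surviving atom

Let $H_\Lambda(y)u(y)=\Sigma(y)u(y)$, and write a stationary state as $\chi(y)u(y)$. Because $H_\Lambda$ is a symmetric matrix, we can choose $u^Tu=1$, which gives $u^T\partial_yu=0$. Projecting onto $u^T$ and dropping second-order gradients of $u$ leaves a Schrödinger equation for $\chi$ with potential $\Sigma$. Its WKB solution is Eq. (9). This requires the beams to vary slowly on the de Broglie wavelength, and the transit to be slow compared with the internal dynamics. At $|\delta|\sim w$ the transit time of about 90 μs exceeds $1/w$ by two orders of magnitude.

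Second-order perturbation theory gives $\Sigma=-(\Omega_p^2/4)[M^{-1}]_{ee}$, which is Eq. (2). With $Z=\mathrm{diag}(1,1,-1)$ and $\Delta_p=0$, we have $H_\Lambda(-\delta)=-ZH_\Lambda(\delta)^*Z$. Hence $\Sigma(-\delta)=-\Sigma(\delta)^*$ to all orders.

Now normalize $u^\dagger u=1$. The real part of $\Sigma=u^\dagger H_\Lambda u$ is

$$
U=\delta\rho_{\rm aux}+E_c,\qquad E_c=-\mathrm{Re}\left[u_e^*(\Omega_pu_\downarrow+\Omega_cu_{\rm aux})\right].\tag{S1}
$$

The coupling energy $E_c$ is the quantity evaluated in Ref. [2]. The third row of the eigenvalue equation reads $-(\Omega_pu_\downarrow+\Omega_cu_{\rm aux})/2=(\Sigma+i\Gamma/2)u_e$. Thus $E_c=2U\rho_e$, and Eq. (3) follows.

Momentum conservation provides a check. For a common spatial mode, the mean optical force is proportional to $E_c$ and vanishes at order $\Omega_p^2$. However, atoms are lost from $u_e\propto(1+i\xi)^{-1}$, with $\xi=\delta/w(y)$, and carry away its phase gradient as extra momentum. The survivors therefore gain momentum at the rate $\gamma\,\partial_y\arctan\xi$. Using $\gamma=\gamma_0\xi^2/(1+\xi^2)$ and $U=\delta\tan^2\theta/(1+\xi^2)$, this rate equals $-\partial_yU$.

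## II. Solution of the lossy Andreev ladder

### A. Derivation of the current

Let $f^L_\sigma(\epsilon)$ be the occupation of the mode leaving the left reservoir at energy $\mu_L+\epsilon$, and define $f^R_\sigma$ likewise. Loss acts as a beam splitter with an empty second input, multiplying occupations by $p_\sigma$.

Without backscattering, each independent input mode reaches a given outgoing mode along a single path, so probabilities add exactly. With $n$ the Fermi function and $\bar\sigma$ the opposite spin,

$$
\begin{aligned}
f^L_\sigma(\epsilon)&=[1-A(\epsilon)]n(\epsilon)+A(\epsilon)\left[1-p_{\bar\sigma}f^R_{\bar\sigma}(V-\epsilon)\right],\\
f^R_\sigma(\epsilon)&=[1-A(\epsilon)]n(\epsilon)+A(\epsilon)\left[1-p_{\bar\sigma}f^L_{\bar\sigma}(-V-\epsilon)\right].
\end{aligned}\tag{S2}
$$

The combination $d_\sigma(\epsilon)=f^L_\sigma(\epsilon)-f^R_\sigma(-\epsilon)$ obeys the closed recursion

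$$
d_\sigma(\epsilon)=-[1-A(\epsilon)]\tanh\frac{\epsilon}{2T}+A(\epsilon)\,p_{\bar\sigma}\,d_{\bar\sigma}(\epsilon-V).\tag{S3}
$$

At a given absolute energy, the net flux is $f^L-pf^R$ at the left end of the channel and $pf^L-f^R$ at the right end. The current $I$ is their average. Shifting the energy origins, which produces the term $V$ below, gives

$$
hI=\sum_\sigma\frac{1+p_\sigma}{2}\left[V+\lim_{L\to\infty}\int_{-L}^Ld\epsilon\,d_\sigma(\epsilon)\right].\tag{S4}
$$

Iterating Eq. (S3) yields

$$
d_\sigma(\epsilon)=-\sum_{k\ge0}p_{\bar\sigma}^{\lceil k/2\rceil}p_\sigma^{\lfloor k/2\rfloor}\,[1-A(\epsilon-kV)]\tanh\frac{\epsilon-kV}{2T}\prod_{j=0}^{k-1}A(\epsilon-jV).\tag{S5}
$$

The $k=0$ term is odd and drops out of Eq. (S4). By telescoping, the absolute values of the other terms sum to at most $A(\epsilon)$, whose integral is $8\Delta/3$. We may therefore integrate term by term.

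Shifting $\epsilon\to\epsilon+kV$ and folding the negative half-axis onto the positive one gives the integral $J_k$ of Eq. (6). Summing the prefactors over spin gives Eq. (5). The same bound shows that $\sum_{k\ge1}J_k\le8\Delta/3$, so these terms vanish with the gap.

### B. Bounds on the ladder integrals

The function $A$ is even and nonincreasing in $|\epsilon|$. For $\epsilon>0$, this implies $A(\epsilon-jV)\ge A(\epsilon+jV)$. The integrand of Eq. (6) is therefore nonnegative, and $J_k$ is nonincreasing in $T$. It also follows that

$$
J_k(T)\ge J_k(0)\tanh(\Delta/2T).\tag{S6}
$$

Set $T=0$ and replace $A$ by $\tilde A(\epsilon)=A(\max(\epsilon,0))\ge A(\epsilon)$. This can only increase $J_k$. It changes nothing if $kV\le2\Delta$, since all arguments then exceed $-\Delta$. The integral can now be extended to the whole line.

Define $F_1(\epsilon)=\prod_{j=1}^k\tilde A(\epsilon+jV)$ and $F_0=\tilde AF_1$. The new integrand is

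$$
\left[F_1(\epsilon-(k+1)V)-F_1(\epsilon)\right]-\left[F_0(\epsilon-kV)-F_0(\epsilon)\right].\tag{S7}
$$

Both functions decrease from 1 to 0, and any such function satisfies $\int[F(\epsilon-b)-F(\epsilon)]\,d\epsilon=b$. The integral is therefore $(k+1)V-kV=V$.

Thus $J_k\le V$ always, with equality at $T=0$ for $kV\le2\Delta$. Finally, $\sum_{k=0}^{2n-1}c_k=hG(1-P^n)$. Taking $n=\infty$ gives the upper bound in Eq. (7). Taking $n=\lfloor\Delta/V\rfloor$ and using Eq. (S6) gives the lower bound.

### C. Crossover to non-Ohmic flow

At $T=0$, the terms with $k\le2\Delta/V$ have $J_k=V$ and $c_k=2e^{-\eta k/2}[1+O(\eta)]$. They form a Riemann sum converging to Eq. (8). It remains to show that the other terms are negligible.

Fix $b>0$, and let $r=A(\Delta+b)<1$ and $n_b=2(\Delta+b)/V+1$. At most $n_b$ of the points $\epsilon-jV$ lie in $[-\Delta-b,\Delta+b]$. Keeping one factor $A$ for the integration gives $J_k\le(8\Delta/3)\,r^{k-1-n_b}$ for $k>n_b+1$.

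For any integer $\ell\ge0$, we use $J_k\le V$ up to $k=n_b+1+\ell$ and the exponential bound beyond:

$$
\sum_{k>2\Delta/V}J_k\le2b+(\ell+3)V+\frac{8\Delta}{3}\frac{r^\ell}{1-r}.\tag{S8}
$$

This tends to zero on taking $V\to0$, then $\ell\to\infty$, then $b\to0$. Since $c_k\le2$, Eq. (8) follows.

Without loss, Eq. (8) gives the known low-bias current $4\Delta/h$ [15]. At large bias $J_1\to8\Delta/3$, and Eq. (4) gives the known excess current $16\Delta/3h$ [4,11].

## III. Contact expansion

### A. Derivation

Take a stationary mixture of many-body eigenstates $\lvert i\rangle$ with weights $\pi_i$. Let $\psi_\alpha$ remove a $\lvert\downarrow\rangle$ atom from the trap orbital of energy $\varepsilon_\alpha$. Then

$$
S(\omega)=\sum_{i,f,\alpha}\pi_i\,|\langle f|\psi_\alpha|i\rangle|^2\,\delta_D(\omega-E_f-\varepsilon_\alpha+E_i),\tag{S9}
$$

where $\delta_D$ is the Dirac function. The probe creates intermediate states with energy matrix $\omega+M$ relative to $E_i$. Second-order perturbation theory then gives Eq. (12).

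For $g=[(M+\omega)^{-1}]_{ee}$ we have $\mathrm{Im}\,g=\Gamma|g|^2/2$. Hence $-2\,\mathrm{Im}\,\mathcal E$ equals $\Gamma$ times the excited population, which is the scattering rate.

We use two properties of $S$. The first is that its negative-frequency part has a finite first moment, which we assume. The second is the published tail $S\to C/(4\pi^2\sqrt m\,\omega^{3/2})$ [13], where $C$ is normalized so that $n_\sigma(k)\to C/k^4$. We need it only in the integrated form

$$
W(\omega)\equiv\int_\omega^\infty S(\omega')\,d\omega'\simeq\frac{C}{2\pi^2\sqrt{m\omega}}\qquad(\omega\to\infty).\tag{S10}
$$

For $\Omega_c,\Gamma>0$, both eigenvalues of $M$ lie strictly in the lower half-plane. Hence $\phi(z)=[(M+z)^{-1}-M^{-1}]_{ee}$ satisfies $|\phi(z)|\le\mathrm{const}\,|z|$ and $|\phi'(z)|\le\mathrm{const}/(1+z^2)$ for real $z$.

Replace $M$ by $\lambda M$ and let $\lambda\to\infty$. Then

$$
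\mathcal E-N_\downarrow\Sigma=-\frac{\Omega_p^2}{4\lambda}\int d\omega\,S(\omega)\,\phi(\omega/\lambda).\tag{S11}
$$

Negative frequencies contribute $O(\lambda^{-2})$. Integration by parts turns the positive-frequency integral into $\int_0^\infty W(\lambda z)\phi'(z)\,dz$. Since $\sqrt\lambda\,W(\lambda z)\le\mathrm{const}/\sqrt z$, dominated convergence applies:

$$
\sqrt\lambda\int_0^\infty W(\lambda z)\phi'(z)\,dz\to-\frac{C}{2\pi^2\sqrt m}\int_0^\infty\frac{[(M+z)^{-2}]_{ee}}{\sqrt z}\,dz=-\frac{C\,[M^{-3/2}]_{ee}}{4\pi\sqrt m}.\tag{S12}
$$

This proves Eq. (13), with a remainder $o(\lambda^{-3/2})$.

To evaluate the matrix power, write $M=-iK$, so that the eigenvalues of $K$ have positive real parts. The Cayley–Hamilton theorem gives

$$
K^{1/2}=\frac{K+s}{t},\qquad s=\sqrt{\det K},\quad t=\sqrt{\mathrm{tr}\,K+2s}.\tag{S13}
$$

Therefore $K^{-3/2}=\mathrm{adj}K\,(\mathrm{adj}K+s)/(s^3t)$. We have $[\mathrm{adj}K]_{ee}=i\delta$, $[(\mathrm{adj}K)^2]_{ee}=-\delta^2-\Omega_c^2/4$ and $M^{-3/2}=e^{3\pi i/4}K^{-3/2}$, which give Eq. (14). The scattering rate becomes

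$$
R\simeq N_\downarrow\gamma+\frac{C\,\Omega_p^2}{8\pi\sqrt{2m}}\,(\mathrm{Re}\,q-\mathrm{Im}\,q).\tag{S14}
$$

Equation (15) and the equality in Eq. (16) follow.

### B. Sign of the loss asymmetry

For $\delta>0$, write $s=s_1(1+iv)$ with $s_1>0$ and $0<v<1$. Set $d=\delta/s_1$ and $z=v+d$. The definition of $s$ gives $\Omega_c^2/4=s_1^2(1-v^2)$ and $\Gamma/2=2s_1v/d$.

The numerator of $q$ is then $s_1^2(1-v^2+dz-id)$. Its argument is $-\beta$, with $0<\beta<\arctan(1/z)$. Also $t^2=s_1[2z/d+i(z+v)]$. Adding the arguments gives

$$
0<-\arg q<\Phi(v,z)\equiv\arctan\frac1z+3\arctan v+\frac12\arctan\frac{z^2-v^2}{2z}.\tag{S15}
$$

For $v\le\min(1,z)$, we have $\partial_v\Phi\ge3/(1+v^2)-v/2z>0$. There are two cases:

1. If $z\ge1$, then $\Phi<\Phi(1,z)=\pi$, because $\tfrac12\arctan[(z^2-1)/2z]=\pi/4-\arctan(1/z)$.
2. If $z<1$, then $\Phi<\Phi(z,z)=\pi/2+2\arctan z<\pi$.

Thus $-\pi<\arg q<0$, and $\mathrm{Im}\,q<0$.

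## IV. Two-body problem at arbitrary mixing angle

At $\delta=0$, the dark state $\lvert D\rangle=\cos\theta\lvert\downarrow\rangle-\sin\theta\lvert\mathrm{aux}\rangle$ has eigenvalue zero. It decouples from $\lvert e\rangle$ and from the bright state $\lvert B\rangle=\sin\theta\lvert\downarrow\rangle+\cos\theta\lvert\mathrm{aux}\rangle$.

For a collision with $\lvert\uparrow\rangle$ at energy $k^2/m$, the relative $s$ wave is

$$
\Psi(r)=\frac{\sin kr}{kr}\lvert D\rangle+\alpha\,\frac{e^{-Qr}}{r}\lvert\downarrow\rangle,\qquad Q=\sqrt{mH_\Lambda-k^2-i0}.\tag{S16}
$$

Only its $\lvert\downarrow\rangle$ component is singular at $r=0$. The zero-range condition $\Psi_\downarrow\propto1/r-1/a$ gives $\alpha=\cos\theta/(Q_{\downarrow\downarrow}-1/a)$, where $Q_{\downarrow\downarrow}=-ik\cos^2\theta+Q_{BB}\sin^2\theta$.

The elastic amplitude $f=\alpha\cos\theta$ therefore obeys

$$
\frac1f=-\frac{1}{a\cos^2\theta}+Q_{BB}\tan^2\theta-ik .\tag{S17}
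$$

At $k=0$, we apply Eq. (S13) to the $(B,e)$ block of $iH_\Lambda$. Its $BB$ element vanishes, $s=\Omega/2$ and $t^2=\Omega+\Gamma/2+i\Delta_p$. Hence $Q_{BB}=\sqrt m\,e^{-i\pi/4}\,\Omega/2t$, and $a_D^{-1}=-1/f$ is Eq. (17).
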